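\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On Non-isentropic Rotating Stars beyond the Perturbative Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies rotating star solutions to the full non-isentropic Euler-Poisson system. For an arbitrary rotation profile depending on $r$ and $z$, and an entropy profile of arbitrary size along a ray, a global continuum of solutions is obtained by degree theory. In contrast with the isentropic case, solutions can cease to exist at a finite rotation speed even when the profile decays rapidly in $r$. If the joint distribution of entropy and angular momentum is prescribed instead, a solution exists for every distribution exactly when the adiabatic index exceeds $4/3$.
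\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $\mathbf v$, pressure $p$ and entropy $s$ of a self-gravitating ideal gas obey
\[
\begin{cases}
\rho_t+\nabla\cdot(\rho\mathbf v)=0\\
(\rho\mathbf v)_t+\nabla\cdot(\rho\mathbf v\otimes\mathbf v)+\nabla p=\rho\nabla B\rho\\
s_t+\mathbf v\cdot\nabla s=0,
\end{cases}
\]
where
\[
B\rho(x)=\int_{\R^3}\frac{\rho(y)}{|x-y|}\,dy,\qquad p=e^s\rho^\gamma,\qquad \gamma>1.
\]
A rotating star is a compactly supported, time independent, axisymmetric solution with $\mathbf v=r\Omega(r,z)\e_\theta$. For such a solution only the momentum equation remains:
\begin{equation}\label{star}
\nabla p=\rho\,\g,\qquad \g=\nabla B\rho+r\Omega^2\e_r .
\end{equation}
We call $\g$ the effective gravity.

When $s$ is constant, $\Omega$ cannot depend on $z$, and \eqref{star} integrates to a scalar equation. Auchmuty and Beals \cite{AB} solved that equation for $\gamma>\frac43$ and every mass. They prescribed either a decaying angular velocity or a distribution of angular momentum, with no restriction on its size. Later, Strauss and Wu \cite{SW} constructed global continua of isentropic stars starting from a non-rotating one.

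Much less is known for variable entropy. Wu \cite{Wu} posed the problem of solving \eqref{star} for $(\rho,s)$ with $\Omega(r,z)$ prescribed. As a first step, following Luo and Smoller \cite{LS}, he prescribed $s$ and studied the divergence of \eqref{star},
\begin{equation}\label{div}
\nabla\cdot\Big(\frac{\nabla p}{\rho}\Big)=-4\pi\rho+\nabla\cdot(r\Omega^2\e_r).
\end{equation}
He solved \eqref{div} for $\gamma>2$ when $s$ is radially nonincreasing. For $\frac43<\gamma<2$ he found solutions of large mass, under a positivity condition on the last term and with $\Omega$ multiplied by an undetermined constant. A solution of \eqref{div} need not solve \eqref{star}. Yuan \cite{Yuan} gave a variational treatment among densities that are constant on ellipsoids. As explained in \cite{JSW}, this yields only averages of \eqref{star}.

The strongest result known to us on \eqref{star} itself is due to Jang, Strauss and Wu \cite{JSW}. They observed that the entropy is determined by its values on the equatorial plane, and they constructed solutions of given mass near a Lane-Emden star. Their theorem requires that $\frac65<\gamma<2$, $\gamma\ne\frac43$, that $\Omega$ be small and even in $z$, and that the entropy variation be small.

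In this paper we ask how much of the large-data isentropic theory survives for \eqref{star}. Global continuation survives, with no smallness or equatorial symmetry assumption. The theorem of Auchmuty and Beals for given angular velocity does not. Their theorem for given angular momentum has a complete analogue.

\section{Statement of Results}

Put $q=\frac1{\gamma-1}$ and $w=p^{1/(q+1)}$. A \emph{classical solution} of \eqref{star} is a pair of nonnegative, axisymmetric, compactly supported functions, $\rho$ H\"older continuous and $p\in C^1(\R^3)$, that satisfy \eqref{star} and have the same nonempty positive set $D$. On $D$,
\begin{equation}\label{weq}
\rho=e^{-s/\gamma}w^q,\qquad (q+1)\nabla w=e^{-s/\gamma}\g .
\end{equation}
A classical solution is a \emph{regular star} if $D$ contains the origin, $\partial D$ is a $C^1$ sphere, $s$ is Lipschitz on $D$, and
\[
\delta:=\inf_{x\in D\setminus\{0\}}\frac{|\g(x)|}{|x|}>0 .
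\]

We write $\Omega^2=\kappa\omega$, where $\kappa\ge0$ is a parameter and $\omega\in C^2(\R^3)$ is nonnegative and axisymmetric. Let $s_0\in C^1([0,\infty))$ be bounded. We prescribe the entropy on a ray:
\begin{equation}\label{data}
s(t\e)=s_0(t)\qquad\text{for } t\ge0,\ t\e\in D .
\end{equation}
Either of two choices is allowed.
\begin{itemize}
\item[(A)] $\e=\e_z$, and $\omega$ is arbitrary.
\item[(B)] $\e=(1,0,0)$, and $\omega$ and the solutions are even in $z$.
\end{itemize}

Let $\sigma=e^{-s_0/\gamma}$. The non-rotating spherical solution with $w(0)=a$ satisfies
\begin{equation}\label{ode}
(q+1)w'(t)=-\sigma(t)\frac{m(t)}{t^2},\qquad m(t)=4\pi\int_0^t\sigma w^q\tau^2\,d\tau .
\end{equation}
Let $\mathcal A$ be the set of $a>0$ for which it has finite radius. By Lemma \ref{radial} below, $\mathcal A=(0,\infty)$ if $\gamma\ge\frac43$, and $\mathcal A$ contains all large $a$ if $\gamma>\frac65$.

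\begin{theorem}\label{global}
Let $\gamma>1$, and let $\omega$, $s_0$, $\e$ be as above. Fix one of the following side conditions:
\begin{itemize}
\item[(P)] $p(0)=a^{q+1}$, where $a\in\mathcal A$;
\item[(M)] $\int\rho=M$, where $\gamma>\frac65$, $\gamma\neq\frac43$ and $0<M<M_0$.
\end{itemize}
Here $M_0=M_0(\gamma,s_0)>0$, and $M_0=\infty$ if $\gamma>\frac43$ or if the oscillation of $s_0$ is small.

Then there is a connected set $\mathcal C\subset[0,\infty)\times C_0(\R^3)^2$ of regular stars $(\kappa,\rho,p)$ that satisfy \eqref{star}, \eqref{data} and the side condition. It contains a spherical star with $\kappa=0$ and a star for each small $\kappa>0$, and the quantity
\begin{equation}\label{blow}
\kappa+\sup\rho+\diam D+\delta^{-1}
\end{equation}
is unbounded on $\mathcal C$.
\end{theorem}

Case (B) with (M) contains the existence statement of \cite{JSW}. That paper also proves local uniqueness and higher regularity, which we do not address. Theorem \ref{global} gives the following answer to Wu's problem.

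\begin{corollary}\label{exact}
Let $\Omega^2\in C^2(\R^3)$ be nonnegative and axisymmetric. For every $\gamma>1$ there is a regular star with angular velocity exactly $\Omega$. If $\frac43<\gamma<2$, then for every $s_0$ and all sufficiently large $M$ there is one of mass $M$ satisfying \eqref{data}.
\end{corollary}

The second assertion is the counterpart of \cite[Theorems 2.2, 2.3]{Wu} for the full system, with no rescaling of $\Omega$ and no positivity condition. Unlike in \eqref{div}, $s$ cannot be prescribed on all of $D$. For instance, $\Omega=0$ forces $s$ to be spherically symmetric.

The alternatives in \eqref{blow} can be narrowed down.

\begin{theorem}\label{end}
Assume \textup{(M)} and $\omega(0)>0$. Then either $\sup\rho$ is unbounded on $\mathcal C$, or $\inf_{\mathcal C}\delta=0$. Suppose in addition that $\gamma>\frac43$, and that $\omega_z\ge0$ in case \textup{(A)} or $z\omega_z\le0$ in case \textup{(B)}. Then $\kappa$ and $\sup\rho$ are bounded on $\mathcal C$, and $\inf_{\mathcal C}\delta=0$.
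\end{theorem}

In the last situation the star can be spun up until its effective gravity degenerates. One might hope that stars of other shapes, such as rings, then exist for every $\kappa$. This is false.

\begin{theorem}\label{non}
Let $\gamma>\frac43$, $M>0$ and $S\in\R$. There is a constant $C=C(\gamma,M,S)$ with the following property. Let $\Omega^2\in C^1(\R^3)$ be nonnegative and axisymmetric, with $\Omega^2>C$ on the $z$ axis.
\begin{itemize}
\item[(a)] If $\partial_z\Omega^2\ne0$ for $r>0$, then \eqref{star} has no classical solution of mass $M$ with $s\ge -S$.
\item[(b)] If $\partial_z\Omega^2\ne0$ for $r>0$, $z\neq0$, then there is no such solution whose entropy is constant on $D\cap\{z=0\}$.
\end{itemize}
\end{theorem}

\begin{remark}
Take $\Omega^2=\kappa e^{-r^2}(1+\epsilon\tanh z)$ in \textup{(a)}, or $\Omega^2=\kappa e^{-r^2}(1+\epsilon e^{-z^2})$ in \textup{(b)}. For $\epsilon=0$, \cite{AB} gives a solution with $s=0$ for every $\kappa$ and $M$. For $0<\epsilon\le\frac12$ and $\kappa>2C$, Theorem \ref{non} applies, however small $\epsilon$ is. We do not know whether an even profile always admits ring-shaped solutions when the equatorial entropy is left partly free.
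\end{remark}

The obstruction disappears if one prescribes the quantities carried by the fluid particles in an axisymmetric flow, namely $s$ and $j=r^2\Omega$. Let $\mu$ be a finite nonzero measure with compact support in $\R\times[0,\infty)$. An axisymmetric triple $(\rho,s,j)$ has \emph{distribution} $\mu$ if $\int\varphi(s,j)\rho\,dx=\int\varphi\,d\mu$ for all continuous $\varphi$. Its energy is
\[
E=\int_{\R^3}\Big(q\,e^s\rho^\gamma+\frac{\rho j^2}{2r^2}-\frac12\rho B\rho\Big)dx ,
\]
taken to be $+\infty$ unless the first two terms are integrable.

\begin{theorem}\label{var}
Let $\gamma>\frac43$. For every $\mu$, the energy has a minimizer among triples with distribution $\mu$, with the following properties.
\begin{enumerate}
\item It is even in $z$, $\rho$ has compact support, and $\rho$, $s$ and $|\mathbf v|=j/r$ are bounded.
\item $p$ belongs to $W^{1,1}(\R^3)$ and is locally Lipschitz for $r>0$.
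\item \eqref{star} holds almost everywhere, with $\Omega=j/r^2$.
\end{enumerate}
If $1<\gamma\le\frac43$, there is a $\mu$ for which no triple with distribution $\mu$ has these three properties.
\end{theorem}

The underlying variational principle is classical \cite{Tas}, and it was implemented numerically in \cite{YFY}. To prove existence we relax it in the manner of Kantorovich. Optimal transport has been used in this way for atmospheres in a given gravitational field \cite{CGP,CS,EMBC}.

\section{The Density as a Function of the Potential}

As in \cite{JSW}, we find the entropy by integrating along isobars. There the isobars are the level curves of a trial function $w$, and a derivative is lost. We obtain them from a trial \emph{potential} instead, which makes the resulting fixed point map compact.

Let $\mathcal X$ be the Banach space of axisymmetric $U\in C^2(\R^3)$ with $U(0)=0$, $\nabla U(0)=0$ and $D^2U\to0$ at infinity, normed by $\sup|D^2U|$. In case (B) we also require $U$ to be even in $z$. Given $(\kappa,a,U)\in\R\times(0,\infty)\times\mathcal X$, put $\g=\nabla U+\kappa r\omega\e_r$.

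We work in the plane $x_2=0$, with $r=x_1$ of either sign, and set
\[
\Y=(-g^z,g^r),\qquad\text{so that}\qquad \operatorname{div}\Y=\kappa r\omega_z .
\]
The point is that $\operatorname{div}\Y$ does not involve $U$. The reflection $r\mapsto-r$ maps orbits of $\Y$ to orbits and reverses time. In case (B), so does $z\mapsto-z$. On the line $L=\R\e$, the field $\g$ is tangent to $L$ and $\Y$ is normal to it. Let $\tau\mapsto\Phi(t,\tau)$ be the orbit of $\Y$ with $\Phi(t,0)=t\e$, and let
\[
h_0(t)=\int_0^t\g(t'\e)\cdot\e\,dt',\qquad w_0(t)=a+\frac1{q+1}\int_0^t\sigma h_0'\,dt' .
\]
We call $(\kappa,a,U)$ \emph{admissible} if
\begin{itemize}
\item[(i)] the diagonal matrix $D\g(0)$ is negative definite;
\item[(ii)] $w_0$ has a first zero $t_*$, and $h_0'<0$ on $(0,t_*]$;
\item[(iii)] for each $t\in(0,t_*]$, the orbit $\Phi(t,\cdot)$ returns to $L$.
\end{itemize}

\begin{lemma}\label{orbits}
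The set $\mathcal O$ of admissible triples is open. For such a triple, the orbits $\Gamma_t$ through $t\e$, $0<t\le t_*$, are nested Jordan curves around the origin. Let $T(t)$ be their periods, and let $D$ be the interior of $\Gamma_{t_*}$. Then $t$ and $\tau$ \textup{(mod $T(t)$)} are $C^1$ coordinates on $\bar D\setminus\{0\}$.
\end{lemma}

\begin{proof}
The first return to $L$ is transversal, so its time and position are $C^1$ in $t$. By reflection, the orbit is closed and meets $L$ exactly twice. As $t\to0$, the fields $t^{-1}\Y(t\,\cdot)$ converge in $C^1_{loc}$ to a linear field whose orbits are ellipses, by (i). Hence $\Gamma_t$ shrinks to the origin with bounded period, and for small $t$ the return point lies on the ray opposite to $\e$. It is never the equilibrium $0$, so it lies on that ray for all $t$.

Thus the $\Gamma_t$ are distinct, surround the origin, and are nested. They cover $\bar D\setminus\{0\}$ by continuity of the winding number. Liouville's formula gives
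\begin{equation}\label{liou}
\partial_t\Phi\cdot\g=\det(\partial_t\Phi,\partial_\tau\Phi)=h_0'(t)\exp\int_0^\tau\operatorname{div}\Y\ne0 .
\end{equation}

Conditions (i) and (ii) are stable under perturbation. Condition (iii) is stable for small $t$, uniformly, by the comparison with ellipses. For the remaining $t$, up to slightly beyond $t_*$, it is stable by transversality.
\end{proof}

Each $\Gamma_t$ meets the axis and is therefore invariant under $r\mapsto-r$. Since $\operatorname{div}\Y$ is odd in $r$, its integral over a period vanishes. So we may define, at $x=\Phi(t,\tau)$,
\begin{equation}\label{defs}
b=-\int_0^\tau\operatorname{div}\Y(\Phi(t,\tau'))\,d\tau',\quad h=h_0(t),\quad w=w_0(t),\quad s=s_0(t)-\gamma b .
\end{equation}
These functions extend continuously to the origin. They are even in $r$, because $b$ and its reflection both solve $\Y\cdot\nabla b=-\operatorname{div}\Y$ and agree on the axis. In case (B) they are likewise even in $z$.

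Since $\Y\cdot\nabla h=0$, \eqref{liou} gives
\begin{equation}\label{gradh}
\nabla h=e^b\g,\qquad (q+1)\nabla w=e^{-s/\gamma}\g .
\end{equation}
Put $\rho=e^{-s/\gamma}w^q$ and $p=w^{q+1}$ in $D$, and $\rho=p=0$ outside. We use the same letters for the objects obtained by rotation about the axis. Then $\nabla p=\rho\g$ on $\R^3$, and \eqref{data} holds.

\begin{lemma}\label{holder}
Suppose that $|\kappa|$, $a$, $\diam D$, $\delta^{-1}$ and $\sup|b|$ are at most $K$. Let $\Lambda=2+\sup_{|x|\le K}|D\g|$ and $\alpha=\min(1,q)$. Then
\[
\sup_tT(t)+\|\rho\|_{C^{0,\alpha}(\R^3)}\le C\Lambda^k .
\]
Here $k$ is an absolute constant, and $C$ depends only on $K$, $\gamma$, and the $C^2$ norm of $\omega$ and the $C^1$ norm of $s_0$ within distance $K$ of the origin.
\end{lemma}

\begin{proof}
We write $\lesssim$ and $\approx$ for estimates up to a factor $C\Lambda^k$. Let $d_-\le t\le d_+$ be the least and greatest values of $|x|$ on $\Gamma_t$. Integrating \eqref{gradh} along the segment from $0$ to the nearest point gives $-h_0(t)\le C\Lambda d_-^2$. The trajectory of $\g$ from the farthest point stays in $\bar D$ and tends to $0$, since $h$ increases along it. Integrating along this trajectory gives $-h_0(t)\ge c\int|x|\,dl\ge cd_+^2/2$. Hence
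\[
|x|\approx|\g|=|\Y|\approx|h_0'(t)|\approx t\qquad\text{on }\Gamma_t .
\]
As $\g$ is normal to $\Gamma_t$, the planar divergence theorem yields
\[
T(t)=\oint\frac{dl}{|\g|}\le\frac1{\delta^2d_-^2}\oint|\g|\,dl\le\frac{C\Lambda d_+^2}{d_-^2}\lesssim1 .
\]

Write $\partial_t\Phi=\beta\Y+\eta$ with $\eta$ parallel to $\g$. By \eqref{liou}, $|\eta|\approx1$. The equation $\partial_\tau\partial_t\Phi=D\Y\,\partial_t\Phi$ gives
\[
\partial_\tau\beta=\frac{\eta\cdot(D\Y+D\Y^{T})\Y}{|\Y|^2},\qquad \beta(t,0)=0 .
\]
So for $0\le\tau\le T(t)$ we have $|\beta|\lesssim1/t$ and $|\partial_t\Phi|\lesssim1$. Differentiating \eqref{defs} in $t$ now gives $|\partial_t\Phi\cdot\nabla b|\lesssim1$. Also $|\Y\cdot\nabla b|=|\kappa r\omega_z|\lesssim t$. Therefore $|\eta\cdot\nabla b|\lesssim1$, and $|\nabla b|\lesssim1$.

Finally $\nabla t=e^b\g/h_0'(t)$, so $|\nabla s|+|\nabla w|\lesssim1$ in $D\setminus\{0\}$. Since $s$ and $w$ are bounded and $w=0$ on $\partial D$, the bound on $\rho=e^{-s/\gamma}w^q$ follows.
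\end{proof}

Define $\T:\mathcal O\to\mathcal X$ by
\[
\T(\kappa,a,U)=B\rho-B\rho(0)-x\cdot\nabla B\rho(0).
\]

\begin{lemma}\label{map}
The maps $\T$ and $(\kappa,a,U)\mapsto(\rho,p)\in C_0(\R^3)^2$ are continuous, and $\T$ is compact near each point of $\mathcal O$. This remains true when $\gamma$, $\omega\in C^2_{loc}$ and $s_0\in C^1_{loc}$ are treated as additional variables. If $U=\T(\kappa,a,U)$ and $\kappa\geq0$, then $(\rho,p)$ is a regular star.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{orbits}, the hypotheses of Lemma \ref{holder} hold with a single $K$ near any admissible point, also when the data vary. There the densities have bounded supports and bounded H\"older norms. By continuous dependence of the orbits, $\rho$ and $p$ vary continuously in the uniform norm. Hence $\rho$ varies continuously in a H\"older norm of smaller exponent. Schauder estimates and the uniform decay of $D^2B\rho$ give continuity and compactness of $\T$.

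At a fixed point, $\nabla p=\rho(\nabla B\rho-\mathbf c+\kappa r\omega\e_r)$ with $\mathbf c=\nabla B\rho(0)$. The integrals over $\R^3$ of $\nabla p$, $\rho\nabla B\rho$ and $\rho r\omega\e_r$ all vanish. Hence $\mathbf c=0$, and \eqref{star} holds.
\end{proof}

\section{Non-rotating Solutions}

For $a\in\mathcal A$, let $U_a\in\mathcal X$ and $M(a)$ be the normalized potential and the mass of the solution of \eqref{ode}. The zero of $w$ is simple, so $\mathcal A$ is open and $U_a$, $M(a)$ are continuous in $a$. Clearly $U_a=\T(0,a,U_a)$.

\begin{lemma}\label{radial}
We have $M(a)\ge ca^{(3-q)/2}$ on $\mathcal A$. Moreover, $a\in\mathcal A$ and $M(a)\le Ca^{(3-q)/2}$ in each of the following cases: $q\le3$; $3<q<5$ and $a$ is large; $3<q<5$ and the oscillation of $s_0$ is small.
\end{lemma}

\begin{proof}
Replace $w$ by $a^{-1}w(\ell\,\cdot)$ and $\sigma$ by $\sigma(\ell\,\cdot)$, where $\ell=a^{(1-q)/2}$. This reduces us to $a=1$ and divides the mass by $a^{(3-q)/2}$. The constants below depend only on $q$ and $\sup|s_0|$. Since $w\ge\frac12$ on an interval $[0,c_0]$, we have $m(t)\ge c$ for $t\ge c_0$. This is the lower bound.

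Let $t_*\le\infty$ be the radius. For $c_0\le t<t_*/2$,
\[
w(t)\ge w(t)-w(2t)\ge c\,m(t)/t,\qquad m(t)\ge c\,w(t)^qt^3 .
\]
If $q\le1$, these give $ct^2\le w^{1-q}\le1$. If $1<q\le3$, they give $m^{q-1}\le Ct^{q-3}\le C$, while $w\ge c/t$ gives $m(t)\ge c\int_{c_0}^t\tau^{2-q}d\tau$. In both cases $t_*\le C$, so the mass is bounded.

In the two remaining cases, $\sigma(\ell\,\cdot)$ is close to a constant on bounded intervals. The claim then follows by continuous dependence, because the Lane-Emden function of index $q<5$ has a simple zero \cite{Ch}.
\end{proof}

\begin{lemma}\label{sym}
If $U=\T(0,a,U)$, then $a\in\mathcal A$ and $U=U_a$.
\end{lemma}

\begin{proof}
It suffices to show that $V=B\rho$ is radial. We use moving planes \cite{GNN}. Here $b=0$ and $h=U$ on $\bar D$. Thus $V$ is constant on $\partial D$, larger in $D$, and no larger outside $D$ by the maximum principle. Its only maximum point is $0$.

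Fix a unit vector $\nu$. For $x$ in $H=\{x\cdot\nu>\lambda\}$, let $d=x\cdot\nu-\lambda$, $x'=x-2d\nu$ and $v_\lambda(x)=V(x')-V(x)$. Suppose $v_\lambda\ge0$ in $H$. If $x\in D\cap H$ has coordinate $t$, then $x'\in D$ has coordinate $t'\le t$, and
\[
\rho(x)-\rho(x')\le C(t-t'),\qquad v_\lambda(x)\ge\tfrac\delta2\,t(t-t'),\qquad d\le Ct .
\]
Outside $D$, $v_\lambda$ is superharmonic. Hence $-\Delta v_\lambda+(C/d)v_\lambda\ge0$ in $H$. It follows that either $v_\lambda\equiv0$, or $v_\lambda>0$ in $H$ and $\partial_\nu v_\lambda>0$ on $\partial H$. Hopf's lemma tolerates the coefficient $C/d$: in a ball $|y|<R$ tangent to $\partial H$, the usual barrier $e^{-N|y|^2}-e^{-NR^2}$ is at most $2NRd\,e^{-N|y|^2}$.

Since $v_\lambda$ is superharmonic off $\bar D$ and vanishes at infinity, it is nonnegative in $H$ as soon as it is nonnegative in $\bar D\cap H$. This holds for large $\lambda$ and fails for $\lambda<0$. Let $\lambda_0$ be the least value for which it holds. The quotient $v_\lambda/d$ is continuous in $(x,\lambda)$ up to $\partial H$. If $v_{\lambda_0}\not\equiv0$, this quotient is positive on $\bar D\cap\bar H$ for $\lambda=\lambda_0$, and hence for nearby $\lambda$, a contradiction. So $V$ is symmetric about a plane normal to $\nu$, and this plane must contain $0$. As $\nu$ is arbitrary, $V$ is radial.
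\end{proof}

We use the Leray-Schauder degree \cite{De}. By Lemma \ref{map}, it is defined near any compact isolated set of fixed points.

\begin{lemma}\label{index}
For $a\in\mathcal A$, the fixed point $U_a$ of $\T(0,a,\cdot)$ has index $\pm1$.
\end{lemma}

\begin{proof}
By Lemmas \ref{map} and \ref{sym}, the index is constant along any path of data $(q,\sigma)$ on which the radius stays finite. We construct such a path to $(2,1)$. Choose $t_1<t_*$ so close to $t_*$ that
\[
(q+1)w(t_1)<m(t_1)\int_{t_1}^\infty\sigma t^{-2}\,dt .
\]
By \eqref{ode}, this inequality forces a finite radius. It persists if $\sigma$ is increased on $(t_1,\infty)$. First increase $\sigma$ there so much that, for every exponent between $q$ and $2$, either the inequality holds or $w$ has vanished by $t_1$. Next move $q$ to $2$. Then move $\sigma$ linearly to $1$, which Lemma \ref{radial} allows.

For these data and $U$ near $U_a$, we have $\rho=(a+U/3)_+^2$ on a fixed ball containing its support. This is differentiable at $U_a$ as a map into $C^{0,1/2}$. It remains to show that the derivative of $\T$ has no fixed vector $\varphi\ne0$. The argument is classical (see \cite{SW0}).

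Such a $\varphi$ differs from $B(Q\varphi)$ by an affine function, where $Q=\frac23(a+U_a/3)_+$. Its Legendre components satisfy
\[
\varphi_l''+\frac2t\varphi_l'-\frac{l(l+1)}{t^2}\varphi_l+4\pi Q\varphi_l=0 .
\]
A nonzero regular solution behaves like $t^l$ at $0$. Since $\varphi(0)=0$ and $\nabla\varphi(0)=0$, we get $\varphi_0=\varphi_1=0$. For $l\ge2$, $\varphi_l$ is a multiple of $t^{-l-1}$ for large $t$. The function $y=-U_a'>0$ solves the equation with $l=1$, so $u=\varphi_l/y$ satisfies
\[
(t^2y^2u')'=(l(l+1)-2)\,y^2u .
\]
Multiply by $u$ and integrate over $(0,\infty)$. The boundary terms vanish, and we obtain $u=0$.
\end{proof}

\section{Existence of Solution for Given Angular Velocity}

\begin{proof}[Proof of Theorem \ref{global}]
Under (P), $a$ is fixed and we solve $U-\T(\kappa,a,U)=0$. Under (M), $a$ is also unknown and we add the equation $\int\rho-M=0$. Let $\mathcal S$ be the set of admissible solutions with $\kappa\ge0$, and let $\mathcal S_0$ be its part with $\kappa=0$. By Lemma \ref{map}, $\mathcal S$ is locally compact.

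\emph{Step 1. $\mathcal S_0$ is compact and has degree $\pm1$.} Under (P) this follows from Lemmas \ref{sym} and \ref{index}. Under (M), Lemma \ref{radial} gives an interval $[a_1,a_2]\subset\mathcal A$ whose interior contains all solutions of $M(a)=M$, and at whose ends $M(a)-M$ has opposite signs. Indeed, this is clear if $q<3$. If $3<q<5$ and the upper bound of that lemma holds for $a\ge a_1$, it is true for $M<ca_1^{(3-q)/2}$. When $s_0$ has small oscillation, $a_1$ may be taken arbitrarily small. This defines $M_0$.

Fix $a_0\in(a_1,a_2)$, and deform $\int\rho-M$ linearly to $\pm(a-a_0)$, with the same signs at the ends. By Lemma \ref{sym}, the zeros in $a_1\le a\le a_2$ stay on the curve $U=U_a$ and away from its ends. So the degree is, up to sign, the index of $U_{a_0}$.

\emph{Step 2. Some component $\mathcal C$ of $\mathcal S$ meets $\mathcal S_0$ and is not compact.} This is the usual continuation argument \cite{Ra}. A compact component of a locally compact metric space has a compact open neighborhood. If the claim failed, $\mathcal S_0$ would therefore lie in a compact, relatively open subset of $\mathcal S$. The degree of the slices of this subset is independent of $\kappa$, and the slices are empty for large $\kappa$. This contradicts Step 1. Since $\mathcal C$ is connected and is not contained in $\mathcal S_0$, it contains a solution for each small $\kappa$.

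\emph{Step 3. If \eqref{blow} is bounded on $\mathcal C$, then $\mathcal C$ is compact.} Under this assumption $a$ is bounded, because $\rho(0)=\sigma(0)a^q$. The three-dimensional divergence $\nabla\cdot\g=-4\pi\rho+\kappa\nabla\cdot(r\omega\e_r)$ is bounded on $D$. Also $|\g|\le C|x|^{1/2}$ on $D$, because $\g(0)=0$ and $\nabla B\rho$ is bounded in $C^{0,1/2}$.

Let $\Sigma_t$ be the surface generated by $\Gamma_t$. On it, $\g$ is normal and points inward. By \eqref{defs} and the divergence theorem applied to $|x|^{-2}\g$,
\[
\sup_{\Gamma_t}|b|\le C\int_{\Sigma_t}\frac{dA}{|\g|}\le\frac C{\delta^2}\int_{\Sigma_t}\frac{|\g|}{|x|^2}\,dA\le C\int_D\Big(\frac{|\nabla\cdot\g|}{|x|^2}+\frac{2|\g|}{|x|^3}\Big)dx\le C .
\]
Hence Lemma \ref{holder} applies on $\mathcal C$ with a single $K$. Splitting the singular integral for $D^2B\rho$ at a radius $\epsilon\le1$ gives
\[
\|D^2B\rho\|_\infty\le C\big(\epsilon^\alpha\|\rho\|_{C^{0,\alpha}}+(1+|\log\epsilon|)\|\rho\|_\infty\big).
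\]
With $\epsilon^\alpha=\Lambda^{-k}$ we find $\Lambda\le C(1+\log\Lambda)$. So $\Lambda$, the periods and $\|\rho\|_{C^{0,\alpha}}$ are bounded on $\mathcal C$. Moreover $a$ is bounded away from $0$, since under (M) we have $M\le Ca^q$.

Thus every sequence in $\mathcal C$ has a subsequence converging to some $(\kappa,a,U)$ with $a>0$. We may assume that the first zeros of $w_0$ converge too, to some $t_*>0$. The inequality $h_0'(t)\le-\delta t$ and the bound $-\delta$ on the eigenvalues of $D\g(0)$ give (i) and (ii) in the limit. The orbits reach the ray opposite to $\e$ in bounded time, which gives (iii). So the limit is admissible, and it lies in $\mathcal C$ by Lemma \ref{map}.

Steps 2 and 3 prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Let $\omega=\Omega^2$. As in the proof of Lemma \ref{index}, $1\in\mathcal A$ if $\sigma=1$ on $[0,1]$ and $\sigma$ is large on $[2,\infty)$. Theorem \ref{global} then gives a regular star $(\kappa,\rho,p)$ with $\kappa>0$. The pair $(\kappa^{-1}\rho,\kappa^{-2}p)$ is a regular star with angular velocity $\Omega$.

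For the second assertion, let $M=\lambda^{(3-q)/2}$ and $\ell=\lambda^{(1-q)/2}$, and write
\[
\rho(\ell x)=\lambda^q\tilde\rho(x),\qquad p(\ell x)=\lambda^{q+1}\tilde p(x).
\]
The problem for $(\tilde\rho,\tilde p)$ has mass $1$, parameter $\kappa=\lambda^{-q}$, and data $\omega(\ell\,\cdot)$, $s_0(\ell\,\cdot)$. Since $1<q<3$, as $M\to\infty$ we have $\kappa\to0$, and the data converge to constants in $C^2_{loc}$ and $C^1_{loc}$. The limit problem has nonzero degree by Step 1. By Lemma \ref{map}, solutions persist for large $M$.
\end{proof}

\section{Non-existence of Solution for Large Angular Velocity}

We need two standard facts. The Hardy-Littlewood-Sobolev and H\"older inequalities give, for $\gamma\ge\frac65$,
\begin{equation}\label{hls}
\int\rho B\rho\le C\|\rho\|_{6/5}^2\le C\Big(\int\rho\Big)^{(5-q)/3}\Big(\int\rho^\gamma\Big)^{q/3}.
\end{equation}
Multiplying \eqref{star} by $x$ and integrating gives the virial identity
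\begin{equation}\label{vir}
3\int p+\int\rho r^2\Omega^2=\frac12\int\rho B\rho .
\end{equation}

\begin{lemma}\label{apriori}
Let $\gamma>\frac43$. Every classical solution of mass $M$ with $s\ge-S$ satisfies $\sup\rho\le C(\gamma,M,S)$, whatever $\Omega$ may be.
\end{lemma}

\begin{proof}
Since $\rho^\gamma\le e^Sp$ and $q<3$, \eqref{hls} and \eqref{vir} give $\int p\le C$. Let $w$ attain its maximum $a$ at $(r_0,z_0)$. Then $\rho\le Ca^q$, and
\begin{equation}\label{force}
|\nabla B\rho|\le CM^{1/3}(\sup\rho)^{2/3}.
\end{equation}
The centrifugal force points outward. So \eqref{weq} gives $|w_z|\le N$ and $w_r\ge-N$ in $D$, where $N=Ca^{2q/3}$. With $\ell=a/(4N)$, it follows that $w\ge a/2$ on the set $r_0\le r\le r_0+\ell$, $|z-z_0|\le\ell$. This set has volume at least $2\pi\ell^3$. Hence $C\ge\int p\ge ca^{4-q}$, and $a\le C$.
\end{proof}

Suppose that $p$ attains its maximum at a point $x_0$ of the axis. Then $\g(x_0)=0$. Since $\g\in C^1$, the Hessian of $p$ at $x_0$ exists and equals $\rho D\g(x_0)$. Its trace is nonpositive, which gives a form of Poincar\'e's bound:
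\begin{equation}\label{poin}
\Omega^2(x_0)\le2\pi\rho(x_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{end}]
By \eqref{poin}, $\kappa\omega(0)\le2\pi\sup\rho$. At a point $x\in\partial D$ farthest from the origin, $\g$ is a negative multiple of $x$. Hence
\[
\delta|x|^2\le-x\cdot\g\le-x\cdot\nabla B\rho .
\]
By \eqref{force}, $\diam D\le C\delta^{-1}(\sup\rho)^{2/3}$. So bounds on $\sup\rho$ and $\delta^{-1}$ would bound \eqref{blow}. This proves the first assertion.

In case (A), the first half of $\Gamma_t$ lies in $r\ge0$. In case (B), its first quarter lies in $r\ge0$, $z\le0$. Under the additional hypothesis, $r\omega_z\ge0$ on these arcs, so $b\le0$ there. By symmetry $b\le0$ everywhere. Thus $s\ge\inf s_0$, and Lemma \ref{apriori} bounds $\sup\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
By Lemma \ref{apriori} and \eqref{poin}, it suffices to show that $p$ attains its maximum on the axis. Otherwise, for some $c>0$, the Lipschitz function $\zeta=(p-c)_+$ is nonzero and is supported away from the axis. In the half plane $r>0$ we have $\Y\cdot\nabla\zeta=0$, so
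\[
\operatorname{div}(\zeta\Y)=\zeta\,r\,\partial_z\Omega^2 .
\]
In case (a) the right side has one sign, and integration over the half plane gives a contradiction.

In case (b), integrate over one of the quadrants $\pm z>0$ in which $\zeta\not\equiv0$. The boundary term is, up to sign,
\[
\int_0^\infty\zeta g^r(r,0)\,dr=e^{s/\gamma}\int_0^\infty(p-c)_+\,p^{-1/\gamma}p_r\,dr=0 ,
\]
and we reach the same contradiction.
\end{proof}

\section{Variational Formulation}

Let $\gamma>\frac43$ and $Z=\operatorname{supp}\mu$. For $y=(s,j)\in Z$ write $\theta=e^{s/\gamma}$. We enlarge the class of competitors by allowing the gas to mix and to lose mass.

A \emph{state} is a nonnegative measure $f$ on $\R^3\times Z$, invariant under rotations about the axis, with the following properties. Its marginal $\mu_f$ on $Z$ satisfies $\mu_f\le\mu$. Its marginal on $\R^3$ has a density $\rho\in L^\gamma$. Finally, $\int j^2r^{-2}df<\infty$.

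Let $u$ be the density of the marginal of $\theta f$ on $\R^3$. It is comparable to $\rho$. Put
\[
E(f)=q\int u^\gamma\,dx+\int\frac{j^2}{2r^2}\,df-\frac12\int\rho B\rho\,dx .
\]
The states form a convex set. A triple with distribution $\mu$ and finite energy defines a state with the same energy, for which $u=p^{1/\gamma}$.

\begin{lemma}\label{min}
$E$ has a minimizer among states, whose density $\rho$ is nonzero, even in $z$, and nonincreasing in $|z|$.
\end{lemma}

\begin{proof}
By \eqref{hls} and $q<3$, $E$ is bounded below, and the densities of a minimizing sequence are bounded in $L^1\cap L^\gamma$. Spreading $\mu$ uniformly over a fixed solid torus dilated by $R$ gives $E\le CR^{-3/q}+CR^{-2}-cR^{-1}$. Hence $\inf E<0$.

Next we symmetrize. Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$ in $z$. The maps $x\mapsto(r,\rho(x))$ and $x\mapsto(r,\rho^*(x))$ push $\rho\,dx$ and $\rho^*dx$ forward to the same measure. Let $\nu_{r,t}$ be the conditional distribution of $y$ under $f$, given $(r,\rho(x))=(r,t)$. Put
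\[
f^*=\rho^*(x)\,\nu_{r,\rho^*(x)}(dy)\,dx .
\]
Then $(r,y)$ has the same distribution under $f$ and $f^*$, so $\mu_f$ and the second term of $E$ are unchanged. The first term does not increase, by Jensen's inequality. Neither does the third, by Riesz's rearrangement inequality.

So take a symmetrized minimizing sequence $f_n$. Along a subsequence, $f_n\to f$ vaguely, and $\rho_n\rightharpoonup\rho$, $u_n\rightharpoonup u$ in $L^\gamma$. The limit has the same symmetries and satisfies $\mu_f\le\mu$. The first two terms of $E$ are lower semicontinuous.

For the third term, write $|x|^{-1}=k_1+k_2+k_3$ with $\|k_1\|_2\le\epsilon$, $k_2\in C_c(\R^3)$ and $\|k_3\|_\infty\le\epsilon$. By Young's inequality and the bound in $L^1\cap L^{4/3}$, the kernels $k_1$ and $k_3$ contribute $O(\epsilon)$. A ball of fixed radius centered at a distant point $x$ carries mass at most $C/|x|$. Indeed, by rotating it about the axis or moving it toward $z=0$, we obtain $c|x|$ disjoint balls of at least the same mass. Hence $|k_2*\rho_n|\le C/|x|$, so $k_2*\rho_n\to k_2*\rho$ in $C_0(\R^3)$.

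It follows that $\int\rho_nB\rho_n\to\int\rho B\rho$. Thus $f$ is a minimizer, and $\rho\ne0$ because $E(f)<0$.
\end{proof}

For this minimizer, put
\[
V=B\rho,\qquad W=(q+1)u^{1/q},\qquad F(x,y)=\theta W(x)+\frac{j^2}{2r^2}-V(x),
\]
and let $\psi(y)=\operatorname*{ess\,inf}_xF(x,y)$.

\begin{lemma}\label{EL}
$\rho$ is bounded, $\mu_f=\mu$, $\sup_Z\psi<0$, and $F(x,y)=\psi(y)$ for $f$-almost every $(x,y)$.
\end{lemma}

\begin{proof}
Differentiating $E$ along the segment from $f$ to any state $f'$ gives
\begin{equation}\label{first}
\int F\,df\le\int F\,df' .
\end{equation}
Taking $f'=\mathbf 1_{\{F\le0\}}f$ shows that $F\le0$ $f$-a.e. Hence $W\le CV$ and $\rho\le CV^q$. Now $\rho\in L^{4/3}$ gives $V\in L^{12}$, so $\rho\in L^{12/q}$ with $12/q>4$. Therefore $V$, and with it $\rho$, is bounded. In particular $V\in C^1$, $\nabla V$ is bounded, and $V\to0$ at infinity. Letting $r\to\infty$ shows that $-\sup V\le\psi\le0$.

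Let $A_1,A_2,\dots$ be the solids generated by the closed rectangles with rational vertices in $r>0$. Let $F_k(y)$ be the average of $F(\cdot,y)$ over $A_k$. Each $F_k$ is continuous and $\psi=\inf_kF_k$, so $\psi$ is upper semicontinuous. At each Lebesgue point $x$ of $W$ off the axis, $F(x,y)\ge\psi(y)$ for all $y$.

Let $f'$ be the state with marginal $\mu$ that spreads each $y$ uniformly over the first $A_k$, $k\le n$, for which $F_k(y)$ is least. Use it in \eqref{first} and let $n\to\infty$. We get
\[
\int F\,df\le\int\psi\,d\mu\le\int\psi\,d\mu_f\le\int F\,df .
\]
So $F=\psi$ $f$-a.e., and $\int\psi\,d(\mu-\mu_f)=0$.

Suppose that $\psi(y)=0$ for some $y\in Z$. Since $\rho\ne0$, we then have $\theta W\ge V-j^2/(2r^2)\ge c/|x|$ for almost all large $x$ with $r\ge|x|/2$. So $u\ge c|x|^{-q}$ there. As $q<3$, this contradicts $u\in L^1$. Hence $\psi<0$ on the compact set $Z$. It follows that $\sup_Z\psi<0$ and $\mu_f=\mu$.
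\end{proof}

\section{Existence of Solution for Given Entropy and Angular Momentum}

\begin{proof}[Proof of Theorem \ref{var}]
Let $\gamma>\frac43$. By Lemma \ref{EL}, $f$-a.e.\ we have $V\ge-\sup\psi>0$ and $j^2/(2r^2)\le V$. So $\rho$ has compact support and $j/r$ is bounded. Moreover, almost everywhere,
\[
W(x)=\max\Big\{0,\ \sup_{y\in Z}\frac1\theta\Big(\psi(y)+V(x)-\frac{j^2}{2r^2}\Big)\Big\}.
\]
Indeed, $W$ is at least the right side. Equality holds where $\rho>0$ by Lemma \ref{EL}, and elsewhere because $W=0$. Thus $W$ has a representative that is locally Lipschitz for $r>0$ and even in $z$.

We now show that the minimizer does not mix. For $f$-a.e.\ $(x,y)$, the function $F(\cdot,y)$ is differentiable at $x$ and attains its minimum there. Hence
\begin{equation}\label{pure}
\theta W_z=V_z,\qquad \theta W_r=V_r+\frac{j^2}{r^3}.
\end{equation}
Let $x$ have height $z>0$, and let $\xi'$ be the reflection of $\xi$ in the horizontal plane through $x$. Then
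\[
V_z(x)=\int_{\xi_3>z}\big(\rho(\xi)-\rho(\xi')\big)\frac{\xi_3-z}{|x-\xi|^3}\,d\xi<0 .
\]
Here the integrand is nonpositive by Lemma \ref{min}. It does not vanish identically, since a nonzero integrable function cannot be symmetric about two parallel planes.

So $V_z\ne0$ for $z\ne0$. The first equation in \eqref{pure} therefore determines $\theta$ from $x$, and the second then determines $j\ge0$. Thus $f$ is the state of a triple $(\rho,s,j)$, which is even in $z$, has distribution $\mu$, and minimizes the energy.

For this triple $u=\theta\rho$, and $p=u^\gamma=(W/(q+1))^{q+1}$. Hence $\nabla p=\rho\theta\nabla W$, and \eqref{pure} is \eqref{star}. The function $p$ is bounded and compactly supported, and $|\nabla p|\le C(1+1/r)$. So $p\in W^{1,1}(\R^3)$.

Now let $1<\gamma\le\frac43$, and let $\mu$ be a point mass $M$ at $(0,j)$ with $j>0$. Suppose there is a triple with the three properties. Put $A=\int\rho^\gamma$ and $I=\int\rho r^{-2}$. Then \eqref{vir} reads
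\begin{equation}\label{vir2}
3A+j^2I=\frac12\int\rho B\rho .
\end{equation}
If $\gamma=\frac43$, this contradicts \eqref{hls} for small $M$.

If $\gamma<\frac43$, take $M=1$ and $1<\beta\le\gamma$. The average of $|x-\xi|^{-1}$ over rotations of $\xi$ has a logarithmic singularity on a circle and decays like $|\xi|^{-1}$. The exponent $\beta'$ conjugate to $\beta$ exceeds $3$. So the $L^{\beta'}(d\xi)$ norm of this average is finite, and by scaling it equals $Cr^{2-3/\beta}$. H\"older's inequality gives
\[
\int\rho B\rho\le C\|\rho\|_\beta\int\rho\,r^{2-3/\beta}\le CA^{q(1-1/\beta)}I^{3/(2\beta)-1}.
\]
Both exponents are positive, and their sum is less than $1$ for $\beta$ near $1$. We also have a bound of this form whose exponents sum to more than $1$: take $\beta=\gamma$ if $\gamma\le\frac65$, and use \eqref{hls} otherwise. A weighted geometric mean of the two bounds gives $\int\rho B\rho\le CA^\vartheta I^{1-\vartheta}$ with $0<\vartheta<1$. The left side of \eqref{vir2} is at least $A^\vartheta(j^2I)^{1-\vartheta}$. This is a contradiction for large $j$.
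\end{proof}

\end{document}
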